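\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newcommand{\bk}{\operatorname{bk}}
\newcommand{\Aop}{\mathsf{A}}

\begin{document}

\title{\bf Eigenvalues, books and triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
\small\noindent{\bf Abstract:}
Li, Liu and Ning asked for a spectral counterpart of a conjecture of Conlon, Fox and Sudakov. If $\frac n6\le b<\frac n4$, must a non-bipartite graph of order $n$ with spectral radius at least $\sqrt{\lfloor n^2/4\rfloor}$ and no book larger than $b$ have at least $b^2(n-4b)$ triangles? We prove this sharp bound when $b/n$ is close to either end of the interval. In the middle we obtain it only up to a constant factor. For $\frac n4\le b\le(\frac12-\gamma)n$ and large $n$, we show that the exact minimum is $b(\lfloor\frac n2\rfloor-b)$, which is a spectral form of a theorem of Mubayi. The main tool is an inequality for the change in the spectral radius when a set of vertices is deleted.
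\end{minipage}
\end{center}

We study how few triangles a graph can have when its spectral radius is large and its books are small. For a graph $G$, let $e(G)$, $t(G)$ and $\rho(G)$ be the number of edges, the number of triangles and the spectral radius. The \emph{booksize} $\bk(G)$ is the largest number of triangles on one edge. We write $T_n$ for the balanced complete bipartite graph of order $n$. The \emph{prism} $\Pi$ consists of two triangles $123$ and $1'2'3'$ together with the three edges $ii'$.

A graph with more than $n^2/4$ edges has booksize greater than $n/6$, by a theorem of Edwards and of Khad\v{z}iivanov and Nikiforov (see \cite{BN05}). Mubayi \cite{M12} determined asymptotically the least number of triangles in such a graph when the booksize is at most $\beta n$, for fixed $\frac14<\beta<\frac12$. He also showed that this number becomes cubic for $\beta<\frac14$.

For $\frac n6\le b<\frac n4$, let $S_{b,n}$ be the blow-up of $\Pi$ whose parts $1,2,1',2'$ have size $b$ and whose parts $3,3'$ share the other vertices as equally as possible. It has $\lfloor n^2/4\rfloor$ edges, booksize $b$ and $b^2(n-4b)$ triangles. Conlon, Fox and Sudakov \cite{CFS20} conjectured that $S_{b,n}$ has the fewest triangles among graphs $G\ne T_n$ with $e(G)\ge\lfloor n^2/4\rfloor$ and $\bk(G)\le b$. They proved this for $b=\frac n6$ and for $b\ge(\frac14-\frac1{2000})n$. Chen, Ma and Wang \cite{CMW26} proved it for $b/n$ close to $\frac16$.

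Call a graph $G$ of order $n$ \emph{admissible} if $\rho(G)\ge\sqrt{\lfloor n^2/4\rfloor}$ and $G\ne T_n$. Ning and Zhai \cite{NZ23} showed that an admissible graph has at least $\lfloor n/2\rfloor-1$ triangles. Li, Liu and Ning \cite{LLN26} showed that it has booksize at least $\rho(G)/3$, and they asked for a spectral counterpart of the conjecture above \cite[Section 5.1]{LLN26}. For graphs of given order the question is the following.

\begin{problem}\label{Prob}
Let $\frac n6\le b<\frac n4$. Does every admissible graph $G$ of order $n$ with $\bk(G)\le b$ satisfy $t(G)\ge b^2(n-4b)$?
\end{problem}

The case $b=\frac n6$ follows from \cite{CFS20}, since the graphs attaining the bound of \cite{LLN26} are regular. We know of no other case in the literature. We give a positive answer near both ends of the interval, and we find the exact minimum beyond its right end. Below, $n$ and $b$ are integers.

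\begin{thm}\label{Thm:upper}
There is $\varepsilon>0$ such that, if $(\frac14-\varepsilon)n\le b<\frac n4$, every admissible graph $G$ of order $n$ with $\bk(G)\le b$ has $t(G)\ge b^2(n-4b)$.
\end{thm}

\begin{thm}\label{Thm:lower}
There is $\varepsilon>0$ such that, if $\frac n6\le b\le(\frac16+\varepsilon)n$, every admissible graph $G$ of order $n$ with $\bk(G)\le b$ has $t(G)\ge b^2(n-4b)$.
\end{thm}

\begin{thm}\label{Thm:Mubayi}
Let $\gamma>0$ and let $n$ be sufficiently large. If $\frac n4\le b\le(\frac12-\gamma)n$, every admissible graph $G$ of order $n$ with $\bk(G)\le b$ has $t(G)\ge b(\lfloor\frac n2\rfloor-b)$.
\end{thm}

We do not settle Problem \ref{Prob} for $(\frac16+\varepsilon)n<b<(\frac14-\varepsilon)n$. In that range, Theorem \ref{Thm:upper} applied with $\lceil(\frac14-\varepsilon)n\rceil$ in place of $b$ gives $t(G)=\Omega(n^3)$. So the proposed bound holds throughout up to an absolute constant factor. Our values of $\varepsilon$ are not explicit.

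The proofs delete a small set of exceptional vertices and keep track of the spectral radius. For a single vertex, the inequality $\rho^2(G-v)\ge\rho^2(G)-2d(v)+1$ of Sun and Das \cite{SD20} (for graphs without isolated vertices) serves this purpose. Li and Ning \cite{LN23} applied it repeatedly at the present threshold. Here we cannot afford to lose even one edge, so we delete the whole set at once and exploit a cancellation between its vertices (Lemma \ref{Lem:delete}). Averaging over neighborhoods with Perron weights, as in Lemma \ref{Lem:cut}, comes from \cite{ZYZZ26,LLN26}. The count of triangle--vertex pairs used for Theorem \ref{Thm:lower} is that of \cite{BN05}. The plan of that proof, stability followed by a local analysis, is also the plan of \cite{CMW26}.

We need two known results.

\begin{theoremA}[Li, Liu and Ning \cite{LLN26}]\label{Thm:LLN}
{\rm(1)} An admissible graph $G$ satisfies $\bk(G)\ge\rho(G)/3$. In particular, it contains a triangle.
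{\rm(2)} If $G$ contains a triangle and $\rho^2(G)\ge e(G)$, then $\bk(G)\ge\rho(G)-\frac{2e(G)}{3\rho(G)}$.
\end{theoremA}

\begin{theoremA}[Hofmeister \cite{H88}]\label{Thm:Hof}
In a graph $G$, the average of the squares of the degrees is at most $\rho^2(G)$.
\end{theoremA}

Among graphs with at least $\lfloor n^2/4\rfloor$ edges, $T_n$ has the least sum of squared degrees, namely $n\lfloor n^2/4\rfloor$. By Theorem \ref{Thm:Hof}, every such graph other than $T_n$ is admissible. Hence $S_{b,n}$ shows that Theorems \ref{Thm:upper} and \ref{Thm:lower} are sharp. For Theorem \ref{Thm:Mubayi}, add to $T_{n-1}$ a vertex with $b$ neighbors in one part and $\lfloor n/2\rfloor-b$ in the other.

From now on all quantities are normalized. Put
$$\lambda=\rho(G)/n,\qquad \beta=b/n,\qquad m=e(G)/n^2,\qquad \tau=t(G)/n^3.$$
Every number of edges or pairs is divided by $n^2$, and every number of triangles by $n^3$. For $U\subseteq V(G)$ let $\mu(U)=|U|/n$ and $\int_Uf=\frac1n\sum_{v\in U}f(v)$. Norms and inner products of functions on vertices refer to this integral. The operator $(\Aop f)(v)=\int_{N(v)}f$ has largest eigenvalue $\lambda$. We write $d(v)=\mu(N(v))$ and $t(uv)=\mu(N(u)\cap N(v))$, and $t_v$ is the number of edges inside $N(v)$. Thus $\int t_v=3\tau$.

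The symbol $o(1)$ refers to a sequence of graphs with $n\to\infty$, and is uniform over vertices. For large $n$, an admissible graph satisfies
\begin{equation}\label{eq:lambda}
\lambda\ge\tfrac12\sqrt{1-n^{-2}}\ge\tfrac12-0.26\,n^{-2}.
\end{equation}

The proofs rest on four lemmas.

\begin{lem}\label{Lem:cut}
If $\tau=o(1)$, then $\lambda\le\frac12+o(1)$. If also $\lambda\ge\frac12-o(1)$, then a maximum cut has sides of measure $\frac12+o(1)$, with $o(1)$ edges inside the sides and $o(1)$ non-adjacent pairs across.
\end{lem}

\begin{proof}
We may assume $\lambda>0$. Let $x\ge0$ be an eigenvector for $\lambda$ with $\int x=1$, so that $x_v\le1/\lambda$ for all $v$. The number of edges leaving $N(v)$ is $(\Aop d)(v)-2t_v$. Its average with weights $x_v$ is at least $\lambda^2-6\tau/\lambda$. A cut with sides $A,B$ has at most $\mu(A)\mu(B)\le\frac14$ edges, and $m\le\lambda/2$. All the assertions follow.
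\end{proof}

\begin{lem}\label{Lem:delete}
Let $V(G)=A\cup B\cup P$ be a partition with $A$ and $B$ independent. Put $W=A\cup B$ and $w=\mu(W)>0$. Let $x\ge0$ be an eigenvector for $\lambda$ with $\int_Wx=w$. For $v,v'\in P$ put
$$\xi_v=2\mu(N(v)\cap W)-w,\qquad \omega(v,v')=\mu(N(v)\cap N(v')\cap W).$$
Let $M_x=n^{-2}\sum x_ux_{u'}$, summed over non-adjacent pairs $u\in A$, $u'\in B$. Then
$$(\lambda-\tfrac12)\|x\|^2\le-2M_x+\int_PF_v,$$
where
$$F_v=x_v\xi_v-\frac w2(x_v-1)^2+\frac{x_v}{w}\int_{v'\in N(v)\cap P}x_{v'}\big(2\omega(v,v')-\xi_v\big).$$
\end{lem}

\begin{proof}
For $v\in P$, define $\sigma_v$ on $W$ to be $1$ on $N(v)$ and $-1$ elsewhere. Put $y=(x-1)|_W$, $X=\int_Px$ and $Y=\int_{v\in P}x_v\sigma_v$. We split $\lambda\|x\|^2=\langle x,\Aop x\rangle$ into three parts.

The edges inside $W$ contribute $2\int_Ax\int_Bx-2M_x\le\frac12w^2-2M_x$. The edges between $P$ and $W$ contribute
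$$\int_Px_v\big(w+\langle\sigma_v,x|_W\rangle\big)=wX+\int_Px_v\xi_v+\langle Y,y\rangle .$$
For $v,v'\in P$, let $a_{vv'}$ be $1$ if they are adjacent and $0$ otherwise. We have $\langle\sigma_v,\sigma_{v'}\rangle=4\omega(v,v')-\xi_v-\xi_{v'}-w$, and this is at most $w$. Hence
$$w(2a_{vv'}-1)\le-\langle\sigma_v,\sigma_{v'}\rangle+a_{vv'}\big(4\omega(v,v')-\xi_v-\xi_{v'}\big).$$
So the edges inside $P$ contribute at most
$$\frac{X^2}2-\frac{\|Y\|^2}{2w}+\frac1w\int_{v\in P}x_v\int_{v'\in N(v)\cap P}x_{v'}\big(2\omega(v,v')-\xi_v\big).$$
Now $\langle Y,y\rangle-\frac1{2w}\|Y\|^2\le\frac w2\|y\|^2\le\frac12\|y\|^2$. Also, since $\int_Wy=0$, the Cauchy--Schwarz inequality gives
$$\|x\|^2-(w+X)^2=\int(x-1)^2-\Big(\int_P(x-1)\Big)^2\ge\|y\|^2+w\int_P(x-1)^2 .$$
Adding the three contributions and using these two bounds proves the lemma.
\end{proof}

In the setting of Lemma \ref{Lem:delete}, let $\pi=\mu(P)$, and let $M$ be the number of non-adjacent pairs between $A$ and $B$. For $v\in P$ put $\alpha_v=\mu(N(v)\cap A)$ and $\alpha'_v=\mu(N(v)\cap B)$. Let $e_v$ be the number of edges inside $N(v)\cap W$, and let $g_v$ be the number of edges between $N(v)\cap P$ and $N(v)\cap W$. Thus $\xi_v=2(\alpha_v+\alpha_v')-1+\pi$ and $\tau\ge\int_Pe_v$.

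\begin{lem}\label{Lem:structure}
Fix $0<\theta\le\frac1{100}$. Consider admissible graphs with $n\to\infty$, $\tau=o(1)$ and $\bk(G)\le\beta n$, where $\beta\le\frac12-3\theta$. For large $n$ there is a partition as in Lemma \ref{Lem:delete} with $P\ne\emptyset$, $\pi=o(1)$ and $M=o(1)$ for which the following holds. Let $P_1=\{v\in P:\alpha_v+\alpha'_v\ge\frac{1-\theta}2\}$ and $P_0=P\setminus P_1$. Each $v\in P_1$ satisfies $\alpha_v,\alpha'_v\le\beta+\theta$ and
\begin{align}
4\beta-2(\alpha_v+\alpha'_v)&\ge\frac{2g_v}{\beta+\theta}-\frac{4M}{\frac12-\beta-\frac32\theta},\label{eq:g}\\
e_v&\ge\beta(\alpha_v+\alpha'_v-\beta)-M/\theta.\label{eq:e}
\end{align}
Moreover, there are numbers $c_v=2(\alpha_v+\alpha_v')+o(1)$ such that
\begin{equation}\label{eq:R}
R:=-1.9M-\frac\theta3\,\mu(P_0)+\int_{P_1}c_v(\xi_v+5g_v)\ \ge\ -0.3\,n^{-2}.
\end{equation}
\end{lem}

\begin{proof}
Let $(A_0,B_0)$ be a maximum cut, to which Lemma \ref{Lem:cut} applies. Let $P$ consist of the vertices whose non-neighbors on the opposite side have measure more than $\theta$. Put $A=A_0\setminus P$ and $B=B_0\setminus P$. Then $\pi=o(1)$ and $M=o(1)$. Two vertices of $A$ have a common neighborhood of measure at least $\mu(B_0)-2\theta>\beta$. So $A$ is independent, and so is $B$. Since $G$ has a triangle, $P\ne\emptyset$.

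Let $v\in P_1$, say $v\in A_0$. Then $\alpha_v'\le\frac12-\theta+o(1)$, so $\alpha_v>0$. The cut is maximum, so $\alpha'_v\ge\alpha_v-\pi$, and hence $\alpha_v'>0$ too. For $u\in N(v)\cap A$ we have $\beta\ge t(uv)\ge\alpha_v'-\theta$, and similarly $\beta\ge\alpha_v-\theta$. It follows that
$$\tfrac32\theta\le\tfrac12-\beta-\tfrac32\theta\le\alpha_v,\alpha_v'\le\beta+\theta .$$
Write $g_v=g^A+g^B$, according to the part containing the end in $W$. Summing $t(uv)\le\beta$ over $u\in N(v)\cap A$ gives $e_v+g^A\le\beta\alpha_v$. Likewise $e_v+g^B\le\beta\alpha_v'$. As $e_v\ge\alpha_v\alpha_v'-M$, we get
$$\beta-\alpha_v'\ge\frac{g^A-M}{\alpha_v},\qquad \beta-\alpha_v\ge\frac{g^B-M}{\alpha'_v}.$$
Adding these gives \eqref{eq:g}. They also show that $\beta-\alpha_v$ and $\beta-\alpha_v'$ lie in $[-\frac{2M}{3\theta},\frac12]$, so their product is at least $-\frac M{3\theta}$. Now \eqref{eq:e} follows from
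$$\alpha_v\alpha_v'=\beta(\alpha_v+\alpha_v'-\beta)+(\beta-\alpha_v)(\beta-\alpha_v').$$

Let $x\ge0$ be an eigenvector for $\lambda$ with $\int x=1$. The $o(1)$ edges inside $A_0$ and $B_0$ define an operator of norm $o(1)$. Thus $\lambda\|x\|^2\le\frac12+o(1)\|x\|^2$, and $\|x-1\|^2=\|x\|^2-1=o(1)$. The eigenvalue equation now gives $x_v=2d(v)+o(1)$ for every $v$. These estimates remain true when we rescale $x$ so that $\int_Wx=w$.

We apply Lemma \ref{Lem:delete}. On $W$ we have $x_u\ge1-2\theta-o(1)$, so $2M_x\ge1.9M$. For $v\in P_0$ we have $x_v=1+\xi_v+o(1)$ and $-1\le\xi_v\le-\theta+o(1)$, so
$$F_v=\xi_v+\tfrac12\xi_v^2+o(1)\le-\theta/3 .$$
For $v\in P_1$ put $c_v=x_v\big(1-\frac1w\int_{N(v)\cap P}x\big)$. Since $\max x\le2+o(1)$, we have $F_v\le c_v(\xi_v+5g_v)$. Hence $R\ge(\lambda-\frac12)\|x\|^2$, and \eqref{eq:lambda} gives \eqref{eq:R}.
\end{proof}

\begin{lem}\label{Lem:prism}
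For $z\in[0,1]^{V(\Pi)}$ put $D(z)=\sum_jz_j$ and $E(z)=\sum_{jl\in E(\Pi)}z_jz_l$. Then
$$\Psi(z):=E(z)-1-0.21\,(D(z)^2-9)\ge0,$$
with equality only if $z$ is the indicator of the neighborhood of a vertex of $\Pi$.
\end{lem}

\begin{proof}
Sets of $3,4,5,6$ vertices of $\Pi$ span at least $1,3,6,9$ edges, respectively. So every set $S$ spans at least $|S|-2$ edges and at least $2|S|-5$ edges. Let $S$ contain each $j$ independently with probability $z_j$. Taking expectations gives $E\ge D-2$ and $E\ge2D-5$.

If $D\le2$, then $\Psi\ge0.05$. If $2<D<3$, then $\Psi\ge(3-D)(0.21(D+3)-1)>0$. If $3<D\le6$, then $\Psi\ge(D-3)(2-0.21(D+3))>0$. If $D=3$, then $\Psi=E-1\ge0$. In the last case, equality forces $S$ to attain both bounds with probability one. Then $S$ is a fixed set of three vertices spanning one edge, and these sets are exactly the six neighborhoods.
\end{proof}

We can now prove the theorems, starting with the two in which $G$ is nearly bipartite.

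\bigskip
\noindent{\bf Proof of Theorem \ref{Thm:upper}.}
Suppose that no $\varepsilon$ works. Then there are counterexamples with $p:=1-4\beta\to0$ and $\tau<\beta^2p$. Since $p\ge1/n$, we have $n\to\infty$. Apply Lemma \ref{Lem:structure} with $\theta=\frac1{100}$. For $v\in P_1$ put
$$\eta_v=4\beta-2(\alpha_v+\alpha_v')+18M,$$
and let $H=\int_{P_1}\eta_v$. By \eqref{eq:g} we have $\eta_v\ge7g_v\ge0$. Also $\xi_v=\pi-p-\eta_v+18M$ and $0.98\le c_v\le1.05$. Therefore
$$c_v(\xi_v+5g_v)\le c_v(\pi-p)-0.28\eta_v+19M .$$
As $\pi=o(1)$, this yields
\begin{equation}\label{eq:R1}
R\le(\pi-p)\int_{P_1}c_v-0.28H-1.8M-\frac\theta3\,\mu(P_0).
\end{equation}
We show that $R\le-\frac12n^{-2}$, contrary to \eqref{eq:R}.

\underline{Case A: $\pi<p$.} Then $p-\pi\ge1/n$, and no term of \eqref{eq:R1} is positive. If $P_0\ne\emptyset$, the last term is at most $-\frac\theta{3n}$. Otherwise $P_1\neq\emptyset$, and the first term is at most $-0.98\,n^{-2}$.

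\underline{Case B: $\pi\ge p$.} By \eqref{eq:e}, we have $e_v\ge\beta^2-\frac12\beta\eta_v-100M$ on $P_1$. Since $\beta^2p>\tau\ge\int_{P_1}e_v$, it follows that
$$0\le\pi-p<\mu(P_0)+\frac H{2\beta}+\frac{100\pi M}{\beta^2}.$$
So $\mu(P_0)$, $H$ and $M$ are not all zero, and the first term of \eqref{eq:R1} is $o(\mu(P_0)+H+M)$. Hence
$$R\le-0.25H-M-\frac\theta4\,\mu(P_0).$$
If $P_0\ne\emptyset$ or $M>0$, then $R\le-n^{-2}$. Otherwise each $\eta_v$ is a non-negative integer multiple of $2/n$, and $H>0$. Thus $H\ge2n^{-2}$ and $R\le-\frac12n^{-2}$. \hfill\rule{4pt}{8pt}

\bigskip
\noindent{\bf Proof of Theorem \ref{Thm:Mubayi}.}
Suppose that there are counterexamples with $n\to\infty$. Apply Lemma \ref{Lem:structure} with $\theta=\min\{\frac\gamma3,\frac1{100}\}$. We have
\begin{equation}\label{eq:few}
\sum_{v\in P_1}e_v\le n\tau<\beta\Big(\frac{\lfloor n/2\rfloor}n-\beta\Big).
\end{equation}
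By \eqref{eq:e}, each $v\in P_1$ has $e_v\ge\beta(\frac{1-\theta}2-\beta)-o(1)\ge\frac34\beta(\frac12-\beta)$. So $|P_1|\le1$. If $P_1=\emptyset$, then $R\le-\frac\theta{3n}$, contrary to \eqref{eq:R}.

Let $P_1=\{v\}$. Then $\pi=\frac1n+\mu(P_0)$ and $g_v\le\mu(P_0)$. By \eqref{eq:e} and \eqref{eq:few},
\begin{equation}\label{eq:deg}
\alpha_v+\alpha_v'<\frac{\lfloor n/2\rfloor}n+\frac{4M}\theta .
\end{equation}
Hence $0.98\le c_v\le1+o(1)$ and $\xi_v<\pi+8M/\theta$, which gives
$$R\le1.05\,n^{-2}-1.8M-\frac\theta4\,\mu(P_0).$$
If $M>0$ or $P_0\ne\emptyset$, then $R\le-0.75\,n^{-2}$. Otherwise \eqref{eq:deg} gives $\alpha_v+\alpha'_v\le\frac12-\frac1n$. Then $\xi_v\le-\frac1n$ and $g_v=0$, so $R\le-0.98\,n^{-2}$. Both conclusions contradict \eqref{eq:R}. \hfill\rule{4pt}{8pt}

\bigskip
\noindent{\bf Proof of Theorem \ref{Thm:lower}.}
Put $\varphi(s)=s^2(1-4s)$. Suppose that there are counterexamples with $\beta\to\frac16$, so that $\tau<\varphi(\beta)\le\frac1{108}$. We may assume $n\to\infty$. Indeed, if $n$ stays bounded, then eventually $b=n/6$ and $\rho(G)\ge n/2$, and all balanced blow-ups of $G$ are counterexamples too. By Theorem \ref{Thm:upper}, $\tau$ is bounded away from zero.

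\underline{Step 1: $G$ is nearly regular.} Theorem \ref{Thm:LLN}(1) gives $\lambda=\frac12+o(1)$. By Theorem \ref{Thm:LLN}(2), either $m>\lambda^2$ or $2m\ge3\lambda(\lambda-\beta)$. Together with $m\le\lambda/2$, this gives $m=\frac14+o(1)$. By Theorem \ref{Thm:Hof},
$$\int(d-\tfrac12)^2\le\lambda^2-2m+\tfrac14=o(1).$$

\underline{Step 2: $G$ is close to a blow-up of the prism.} For a triangle and a vertex $z$, count the edges of the triangle whose ends are both adjacent or both non-adjacent to $z$. The count is $3$ if $z$ is adjacent to all or none of the triangle, and is $1$ otherwise. Let $qn^4$ be the number of triangle--vertex pairs of the first kind. The vertices adjacent to neither $u$ nor $v$ have measure $t(uv)+1-d(u)-d(v)$. Hence
$$n^{-2}\sum_{uv\in E(G)}t(uv)\big(2t(uv)+1-d(u)-d(v)\big)=\tau+2q .$$
Using Step 1 and $n^{-2}\sum_{uv\in E(G)}t(uv)=3\tau$, we obtain
\begin{equation}\label{eq:tight}
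q+n^{-2}\sum_{uv\in E(G)}t(uv)\big(\beta-t(uv)\big)=o(1).
\end{equation}
All terms here are non-negative. So all but $o(n)$ vertices $u$ have three properties: $d(u)=\frac12+o(1)$, the graph $L_u=G[N(u)]$ has $o(1)$ triangles, and $\int_{v\in N(u)}t(uv)(\beta-t(uv))=o(1)$.

Fix such a vertex $u$. The number of edges inside $V(G)\setminus N(u)$ is $m-(\Aop d)(u)+t_u=t_u+o(1)$. Every triangle has an edge inside $N(u)$ or inside its complement. Thus $\tau\le2\beta t_u+o(1)$, and $t_u$ is bounded away from zero.

The degree of $v$ in $L_u$ is $t(uv)$. Let $K_u=\{v\in N(u):t(uv)\ge\beta-\zeta\}$, where $\zeta\to0$ sufficiently slowly. All but $o(1)$ edges of $L_u$ lie inside $K_u$, and $t_u=\frac1{12}\mu(K_u)+o(1)$. The average degree of $G[K_u]$, divided by its order, is therefore $\frac1{6\mu(K_u)}+o(1)$. Lemma \ref{Lem:cut}, applied to $G[K_u]$, gives $\mu(K_u)\ge\frac13-o(1)$. So $t_u\ge\frac1{36}-o(1)$.

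But $\int t_u=3\tau<\frac1{36}$. Hence, after discarding $o(n)$ more vertices $u$, we have $\mu(K_u)=\frac13+o(1)$. By Lemma \ref{Lem:cut} again, up to $o(1)$ edges, $L_u$ is a complete bipartite graph with parts of measure $\frac16+o(1)$, together with isolated vertices. In particular, for all but $o(n)$ vertices $v\in N(u)$, the set $N(u)\cap N(v)$ is within $o(1)$ of one of these two parts or of the empty set.

Since $\tau$ is bounded away from zero, \eqref{eq:tight} lets us choose a triangle $u_1u_2u_3$ with the following properties. The description just given applies to each $L_{u_i}$ and to both other vertices of the triangle. Each $t(u_iu_j)$ is $\frac16+o(1)$. Only $o(n)$ vertices are adjacent to all or none of the triangle. For $\{i,j,l\}=\{1,2,3\}$ put
$$U_i=N(u_j)\cap N(u_l),\qquad U_{i'}=N(u_i)\setminus\big(N(u_j)\cup N(u_l)\big).$$
After moving $o(n)$ vertices, these six sets partition $V(G)$, and each has measure $\frac16+o(1)$.

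The next assertions hold up to $o(1)$ edges. The graph $L_{u_i}$ is complete bipartite between $U_j$ and $U_l$, with $U_{i'}$ isolated. So the neighbors of $U_i$ lie in $U_j\cup U_l\cup U_{i'}$, and those of $U_{i'}$ lie in $U_i\cup U_{j'}\cup U_{l'}$. By Step 1, all these pairs of sets are completely joined. Thus $G$ differs in $o(1)$ edges from the blow-up of $\Pi$ with parts $U_j$, $j\in V(\Pi)$.

\underline{Step 3: Deleting the exceptional vertices.} Let $\theta=10^{-4}$. For a vertex $v$ define $z(v)$ by $z_j(v)=|N(v)\cap U_j|/|U_j|$. Let $V_j$ be the set of vertices $v$ for which $z(v)$ is within $\theta$, in each coordinate, of the indicator of $N_\Pi(j)$. Put
$$W=\bigcup_jV_j,\qquad P=V(G)\setminus W,\qquad \pi=\mu(P),\qquad s_j=\mu(V_j).$$
Then $V_j$ is within $o(1)$ of $U_j$, and $\pi=o(1)$.

Let $G_0$ be the blow-up of $\Pi$ with parts $V_j$. Let $\lambda_0$ and $\tau_0$ be its spectral radius and number of triangles, normalized by the same $n$. Suppose that $G[W]$ arises from $G_0$ by adding $k^+$ edges and deleting $k^-$ edges, and put $k=k^++k^-=o(1)$. The changed pairs at any one vertex of $W$ have measure at most $\theta+o(1)$.

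An edge of $G_0$ has a book of size at most $\frac16+o(1)$. Two equal or non-adjacent vertices of $\Pi$ have at least two common neighbors. A vertex $v\in P$ has $\frac1{36}E(z(v))+o(1)$ edges inside $N(v)\cap W$. Therefore
\begin{equation}\label{eq:tri}
\tau\ge\tau_0-\big(\tfrac16+o(1)\big)k^-+0.33\,k^++\int_P\Big(\frac{E(z(v))}{36}-o(1)\Big).
\end{equation}

Let $x\ge0$ be an eigenvector for $\lambda$ with $\int x=1$. The balanced blow-up of $\Pi$ is regular, with largest eigenvalues $\frac12$ and $\frac16$. By Step 2, it follows that $\|x-1\|=o(1)$. Hence $x_v=2d(v)+o(1)$ for all $v$, and $|x_v-1|\le2\theta+o(1)$ on $W$. The edges meeting $P$ contribute at most $2\lambda\int_Px^2$ to $\langle x,\Aop x\rangle$. So
$$(\lambda-\lambda_0)\int_Wx^2\le(2+9\theta)k^+-(2-9\theta)k^-+\lambda\int_Px^2 .$$
Since $\int_Wx^2=1+o(1)$ and $d(v)=\frac16D(z(v))+o(1)$, this gives
\begin{equation}\label{eq:eig}
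\lambda-\lambda_0\le2.001\,k^+-1.999\,k^-+\int_P\Big(\frac{D(z(v))^2}{18}+o(1)\Big).
\end{equation}

\underline{Step 4: The blow-up $G_0$.} For $i=1,2,3$ write $s_i=y_i+\delta_i$ and $s_{i'}=y_i-\delta_i$. Decompose the vector $\delta\in\mathbb R^3$ as $\delta_\parallel+\delta_\perp$, parallel and orthogonal to $(1,1,1)$. Then
\begin{align*}
\tau_0&=2y_1y_2y_3+2(y_1\delta_2\delta_3+y_2\delta_1\delta_3+y_3\delta_1\delta_2)\\
&=2y_1y_2y_3+\tfrac13|\delta_\parallel|^2-\tfrac16|\delta_\perp|^2+o(|\delta|^2).
\end{align*}
Adding the eigenvalue equations of $G_0$ at $V_i$ and $V_{i'}$ shows that the sum of the two Perron entries does not depend on $i$. So we may write these entries as $1+h_i$ and $1-h_i$. With $J$ the $3\times3$ all-ones matrix, the equations become
$$\lambda_0=\frac{1-\pi}2+\delta\cdot h,\qquad \lambda_0h=(J-2I)\big(\delta+\operatorname{diag}(y)h\big).$$
Here $\lambda_0=\frac12+o(1)$ and $y_i=\frac16+o(1)$, and $J-2I$ has eigenvalues $1,-2,-2$. Thus $h=3\delta_\parallel-2.4\,\delta_\perp+o(|\delta|)$, and
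$$\lambda_0-\frac{1-\pi}2=3|\delta_\parallel|^2-2.4|\delta_\perp|^2+o(|\delta|^2).$$
Put $\kappa=0.105$. Since $3\kappa<\frac13$ and $2.4\kappa>\frac16$, we conclude that
\begin{equation}\label{eq:blow}
\tau_0-\kappa\Big(\lambda_0-\frac{1-\pi}2\Big)\ge2y_1y_2y_3 .
\end{equation}

Next we use the booksize. If $i,j,l$ form a triangle of $\Pi$, counting the triangles of $G$ across $V_i,V_j,V_l$ gives $s_is_js_l-k^-\le\beta s_is_l$. So all $s_j$, and hence all $y_i$, are at most $\beta':=\beta+37k^-$. For positive numbers $r_1,r_2,r_3\le r$ with $r_1+r_2\ge r$, two applications of $(r-a)(r-a')\ge0$ give
\begin{equation}\label{eq:prod}
r_1r_2r_3\ge r^2(r_1+r_2+r_3-2r).
\end{equation}
As $\varphi'(\frac16)=0$, it follows that
\begin{equation}\label{eq:y}
2y_1y_2y_3\ge\varphi(\beta')-\beta'^2\pi=\varphi(\beta)-o(k)-\big(\tfrac1{36}+o(1)\big)\pi .
\end{equation}

\underline{Step 5: Conclusion.} Combine \eqref{eq:tri}, \eqref{eq:eig}, \eqref{eq:blow} and \eqref{eq:y}. Since $1.999\kappa-\frac16>0.043$ and $0.33-2.001\kappa>0.11$, we obtain
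$$\tau-\kappa(\lambda-\tfrac12)\ge\varphi(\beta)+0.04\,k+\frac1{36}\int_P\big(\Psi(z(v))-o(1)\big).$$
By Lemma \ref{Lem:prism} and compactness, $\Psi(z(v))$ is bounded below on $P$ by a positive absolute constant. So \eqref{eq:lambda} gives, for some absolute $c>0$,
$$0>\tau-\varphi(\beta)\ge-0.03\,n^{-2}+0.04\,k+c\pi .$$
Now $k$ is a multiple of $n^{-2}$ and $\pi$ is a multiple of $n^{-1}$. For large $n$ this forces $k=\pi=0$. Thus $G$ is a blow-up of $\Pi$ with all $s_j\le\beta$. Applying \eqref{eq:prod} with $r=\beta$ to both triangles of $\Pi$ gives $\tau\ge\varphi(\beta)$, a contradiction. \hfill\rule{4pt}{8pt}

\bigskip
\noindent{\bf Remark}

\medskip
Problem \ref{Prob} remains open in the middle of the interval. Near $\frac n4$ a counterexample would be nearly bipartite, and near $\frac n6$ it would be nearly regular. These two facts are our only source of global structure, and we have no replacement for them in between.

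\end{document}
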